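# Order isomorphisms of sup-stable function spaces: Shilov boundaries, causal orders, and Riemannian costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubin-Frankowski and Gaubert proved that a (max,+)-isomorphism between sup-stable function spaces has the form $Jf=g+f\circ\phi$, provided that it matches the Dirac-like elements of the two spaces. We remove this hypothesis on $J$. After completing the underlying sets, the formula always holds on an intrinsic Shilov boundary, and this boundary cannot be enlarged. Under a monotone completeness condition, we also remove the commutation with scalars, and so obtain all order isomorphisms of the 1-Lipschitz functions on complete metric spaces. Finally, we classify the order isomorphisms of $d^p$-convex functions, for every complete Riemannian manifold and every $p>0$. They come from homotheties, apart from three explicit families of exceptions, and the order always determines the manifold up to scale. The last statement fails for normed planes.

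MSC classes: 15A80, 06A15, 26B25, 53C24.

**Context.** A Banach–Stone theorem says that the isomorphisms of a function space come from maps of the underlying set. For spaces stable under suprema and addition of scalars, such a theorem also describes the dualities of the space, as in the characterization of the Fenchel transform in [AM]. A general framework was set up in [AG]. A space $\mathcal G\subset\overline{\mathbb R}^X$ has Dirac-like elements
$$e_x=\sup\{u\in\mathcal G\mid u(x)\le0\},$$
and likewise $\mathcal F\subset\overline{\mathbb R}^Y$ has elements $e'_y$. The main theorem of [AG] states that an order isomorphism $J:\mathcal F\to\mathcal G$ commuting with scalars has the form $Jf=g+f\circ\phi$, with $\phi$ bijective, exactly when it carries the functions $e'_y+s$ onto the functions $e_x+t$. This condition is then verified separately for each class of examples. We ask what remains true without it, and without the commutation with scalars.

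**Main results.** The set $X$ has an intrinsic metric $d_{\mathcal G}(x,z)=e_x(z)+e_z(x)$, which may take the value $+\infty$. One can always pass to its completion (Lemma 3). The *boundary* $\partial X$ consists of the points near which some element of $\mathcal G$ admits arbitrarily localized perturbations. The definitions are in Section 1.

**Theorem 1 (Main theorem).** *Let $\mathcal G\subset\overline{\mathbb R}^X$ and $\mathcal F\subset\overline{\mathbb R}^Y$ be proper and separating complete subspaces, and let $J:\mathcal F\to\mathcal G$ be an order isomorphism.*

*i) If $X$ and $Y$ are complete and $J$ commutes with the addition of scalars, there are a unique $g:\partial X\to\mathbb R$ and a unique bijective isometry $\phi:\partial X\to\partial Y$ such that*
$$Jf(x)=g(x)+f(\phi(x))\qquad(f\in\mathcal F,\ x\in\partial X).\tag{1}$$

*ii) If $\mathcal F$ and $\mathcal G$ are monotonically complete, then, with no assumption on $J$, there is a unique homeomorphism $\Phi:\partial X\times\mathbb R\to\partial Y\times\mathbb R$ such that, for all $f\in\mathcal F$,*
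$$Jf(x)\le t\iff f(y)\le s,\qquad\text{where }(y,s)=\Phi(x,t).\tag{2}$$

*iii) The boundary is optimal. Suppose that $X$ is complete and that $\mathcal G$ is sup-generated by functions omitting the value $+\infty$. For every $x\notin\partial X$, there exist $\mathcal F$ and $J$ as in i) for which (1) fails at $x$, whatever $g(x)\in\mathbb R$ and $\phi(x)\in Y$.*

For a space as in iii), the condition $\partial X=X$ is thus necessary and sufficient for all the isomorphisms in i) to be weighted compositions. It holds for lower semicontinuous, convex and 1-Lipschitz functions. Theorem 1 also removes the "fully-reduced" assumption from the theorem of [AG] on compact kernels (Corollary 10). In their theorem on weak metrics, it replaces "compact balls, or symmetric and complete" by completeness alone (Corollary 11).

One would like $\Phi$ to be affine on each fiber $\{x\}\times\mathbb R$. We settle this question for the power costs of optimal transport. By a *manifold* we mean a smooth, complete, connected Riemannian manifold without boundary, of positive dimension. For $p>0$, let $c=d^p/p$, and let $\mathcal C_p(M)$ be the set of all suprema of functions $s-c(\cdot,z)$. We call $J:\mathcal C_p(N)\to\mathcal C_p(M)$ *standard* if
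$$Jf=\kappa+\lambda\,f\circ\phi,$$
where $\kappa\in\mathbb R$, $\lambda>0$, and $\phi:M\to N$ is a bijection with $d(x,z)^p=\lambda\,d(\phi x,\phi z)^p$.

**Theorem 2 (Order isomorphisms of $d^p$-convex functions).** *Let $M$ be a manifold and $p>0$. Every manifold $N$ for which $\mathcal C_p(N)$ is order isomorphic to $\mathcal C_p(M)$ is homothetic to $M$. Every such isomorphism is standard, except in the following cases:*

*a) $p=1$ and $M$ is a round sphere or a circle;*

*b) $p=1$ and $M$ is a Riemannian product $\mathbb R\times M_0$, where $M_0$ may be a point;*

*c) $p=2$ and $M$ carries a nonconstant smooth function which is a polynomial of degree at most two along every geodesic.*

*In each of these cases, $\mathcal C_p(M)$ has nonstandard automorphisms.*

The exceptional isomorphisms are listed in Table 1. Outside a)–c), the $c$-transform is therefore the only order anti-automorphism of $\mathcal C_p(M)$, up to standard maps. This applies to the quadratic cost on every compact manifold.

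*Table 1. The order isomorphisms in the exceptional cases.*

| Case | All order isomorphisms | Reference |
|---|---|---|
| $p=1$, any complete metric space | induced by isomorphisms of causal orders | Theorem 12 |
| a), $\dim M\ge2$ | induced by conformal maps of $M\times\mathbb R$ | Section 3.2 |
| b), $\dim M\ge2$ | standard up to a Lorentz boost | Section 3.2 |
| c) | standard up to a gradient flow | Proposition 18 |

Theorem 2 does not extend to all complete metric spaces: two nonisometric normed planes can have isomorphic lattices of 1-Lipschitz functions (Proposition 13). We do not know whether this lattice determines a compact metric space up to scale.

**Related work.** The closest work is [AG], whose framework we use. Our boundary is modeled on that of Shilov for function algebras. For finite sets, its invariance amounts to the uniqueness of tropical bases [BSS, GK].

On 1-Lipschitz functions, earlier results require $J$ to preserve more than the order: the uniform distance in [Lo], convex combinations in [CJ], or the addition of scalars in [AG]. Lochmann's description of distance cones by approximate irreducibility [Lo] is a precursor of Lemma 6. Corollary 11 is also related to Lawvere's description of the Cauchy completion [La]. The causal order used below is that of formal balls, whose link with metric completeness is found in [EH].

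On convex functions, the case $M=\mathbb R^n$, $p=2$ is the theorem of Artstein-Avidan and Milman [AM]. Its extensions to Banach spaces [IRS] and to convex windows [AFM] rely on the linear structure. For $p=1$ we use the theorem of Hawking–King–McCarthy and Malament [HKM, Ma], followed by a conformal analogue of the study of static decompositions in [GO]. For $p>1$ we borrow from [HKM] the idea of starting from the almost everywhere differentiability of monotone functions.

**Structure of the article.** Section 1 introduces the metric and the boundary. Section 2 proves Theorem 1 and treats compact kernels. Section 3 deals with 1-Lipschitz functions (Section 3.1), and then proves Theorem 2 for $p\le1$ (Section 3.2) and for $p>1$ (Sections 3.3 and 3.4).

## 1. Preliminaries

**Notation.** A *complete subspace* of $\overline{\mathbb R}^X$ is a subset $\mathcal G$ stable under arbitrary suprema, including the empty one, and under addition of real scalars. It is a complete lattice, with infimum denoted by $\inf^{\mathcal G}$. A *(max,+)-isomorphism* is an order isomorphism commuting with the addition of scalars. A set $\mathcal S\subset\mathcal G$ is *inf-generating* if $f=\inf^{\mathcal G}\{m\in\mathcal S\mid m\ge f\}$ for all $f\in\mathcal G$. Order isomorphisms preserve this property.

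The space $\mathcal G$ is *proper* if, at each point, one of its elements is finite. Then $e_x(x)=0$, and
$$f(x)\le t\iff f\le e_x+t\qquad(f\in\mathcal G,\ t\in\mathbb R).\tag{3}$$
Hence $E=\{e_x+t\mid x\in X,\ t\in\mathbb R\}$ is inf-generating. We give $\mathcal G$ the extended metric
$$d_\infty(f,h)=\inf\{\epsilon\ge0\mid f\le h+\epsilon,\ h\le f+\epsilon\},$$
and set $d_{\mathcal G}(x,z)=2\inf_r d_\infty(e_x,e_z+r)$. By (3),
$$d_\infty(e_x+t,e_z+r)=\max\big(e_x(z)+t-r,\ e_z(x)+r-t\big).$$
So $d_{\mathcal G}(x,z)=e_x(z)+e_z(x)$ if both terms are real, and $d_{\mathcal G}(x,z)=+\infty$ otherwise. Its open balls are denoted by $B(x,\epsilon)$.

We call $\mathcal G$ *separating* if $d_{\mathcal G}(x,z)>0$ for $x\ne z$. This follows from the separation assumption of [AG]. All spaces below are proper and separating. We identify $X\times\mathbb R$ with $E$, which defines the topology in Theorem 1. Primes refer to the second space $\mathcal F$.

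**Lemma 3.** *The space $X$ is complete if and only if $E$ is closed in $\mathcal G$. In general, $\mathcal G$ is (max,+)-isomorphic, by extension of its elements, to a complete subspace over the completion of $X$.*

*Proof.* The metric $d_\infty$ is complete on $\mathcal G$: if $d_\infty(f_n,f_{n+1})\le2^{-n-1}$, then $f_n\to\sup_n(f_n-2^{-n})$. Moreover $(X,d_{\mathcal G}/2)$ is the quotient of $E$ by an isometric action whose orbits are isometric to $\mathbb R$. So $X$ is complete if and only if $E$ is.

Choose a set $\hat X$ of representatives of $\overline E/\mathbb R$ containing the $e_x$. For $h\in\hat X$, put $\hat f(h)=\inf\{t\mid f\le h+t\}$. This extends $f$, and $f\mapsto\hat f$ commutes with suprema and scalars. The Dirac-like element at $h$ is $\hat h$, so the new space has $\overline E$ in place of $E$. ∎

**Definition 4.** A point $x$ belongs to the *boundary* $\partial X$ if, for every $\epsilon>0$, there are $u\le v$ in $\mathcal G$ which agree outside $B(x,\epsilon)$ and satisfy $u(z)<v(z)<+\infty$ at some point $z$.

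The space $\mathcal G$ is *monotonically complete* if every nonincreasing sequence in $E$ with a lower bound in $E$ converges for $d_\infty$ to an element of $E$.

**Lemma 5.** *The space $\mathcal G$ is monotonically complete in each of the following cases:*

*i) $d_{\mathcal G}$ is finite and its closed balls are compact;*

*ii) $\mathcal G$ contains, for each $x$, the function equal to $0$ at $x$ and to $+\infty$ elsewhere. In this case $X$ is complete and $\partial X=X$.*

*Proof.* In case i), bounded subsets of $E$ are relatively compact in $E$, and a monotone sequence with a convergent subsequence converges. In case ii), the given functions are the $e_x$. Distinct points are at infinite distance, and a monotone sequence stays in one fiber. For the boundary, take $u=e_x$ and $v=e_x+1$. ∎

## 2. Results on general complete subspaces

### 2.1. The boundary and the inf-generating sets

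The next lemma describes the boundary through the order and the metric $d_\infty$ only.

**Lemma 6.** *Let $x\in X$ and $t\in\mathbb R$. Then $x\in\partial X$ if and only if $e_x+t$ lies in the closure of every inf-generating subset of $\mathcal G$.*

*Proof.* Let $x\in\partial X$, let $\mathcal S$ be inf-generating, and let $\epsilon>0$. Take $u,v,z$ as in Definition 4, so that $z\in B(x,\epsilon)$. Choose $\eta\in(0,\epsilon]$ with $u(z)\le v(z)-\eta$, and put $h=e_z+v(z)-\eta$. By (3),
$$u\le h,\qquad v\le h+\eta,\qquad v\not\le h.$$
After adding the same constant to $u$ and $v$, we may assume that $d_\infty(h,e_x+t)<\epsilon$.

As $\mathcal S$ is inf-generating, some $m\in\mathcal S$ satisfies $m\ge h$ and $m\not\ge v$. At some point $w$ we then have
$$u(w)\le m(w)<v(w)\le h(w)+\eta.$$
Thus $w\in B(x,\epsilon)$ and $d_{\mathcal G}(z,w)<2\epsilon$. Using (3) twice,
$$h\le m\le e_w+h(w)+\eta\le h+d_{\mathcal G}(z,w)+\eta\le h+3\epsilon.$$
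So $d_\infty(m,e_x+t)<4\epsilon$.

Conversely, suppose that the condition of Definition 4 fails for some $\epsilon$. Let $\mathcal S=\{m\in E\mid d_\infty(m,e_x+t)\ge\epsilon/2\}$. Given $u\in\mathcal G$, put $v=\inf^{\mathcal G}\{m\in\mathcal S\mid m\ge u\}\ge u$. The set $\mathcal S$ contains $e_z+r$ for all $r$ if $z\notin B(x,\epsilon)$, and for all large $r$ in any case. Hence $v=u$ outside $B(x,\epsilon)$, and $v<+\infty$ wherever $u<+\infty$. The choice of $\epsilon$ forces $v=u$. So $\mathcal S$ is inf-generating, and its closure misses $e_x+t$. ∎

*Proof of Theorem 1.* Write $\Sigma=\partial X\times\mathbb R\subset E$ and $\Sigma'=\partial Y\times\mathbb R\subset E'$.

i) The set $E$ is closed and inf-generating. By Lemma 6, $\Sigma$ is therefore the intersection of all closed inf-generating subsets of $\mathcal G$, and similarly for $\Sigma'$. Since $J$ is an order isomorphism and an isometry for $d_\infty$, we get $J\Sigma'=\Sigma$. So
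$$J^{-1}e_x=e'_{\phi(x)}-g(x)\qquad(x\in\partial X),$$
where $\phi:\partial X\to\partial Y$ is a bijective isometry. By (3), this identity is equivalent to (1), which also gives uniqueness.

ii) Let $h\in\Sigma$ and $k=J^{-1}h$. Apply Lemma 6 to the inf-generating set $JE'$ at the points $h+2\cdot3^{-n}$ and $h-1$. We obtain $q_n,q_-\in E'$ with
$$Jq_-\le h,\qquad h+3^{-n}\le Jq_n\le h+3^{1-n}.$$
The sequence $(q_n)$ is nonincreasing, is bounded below by $q_-$, and has infimum $k$ in $\mathcal F$. By monotone completeness, $k\in E'$ and $d_\infty(q_n,k)\to0$. In particular,
$$\forall\eta>0\ \ \exists\epsilon>0:\qquad J^{-1}(h+\epsilon)\le J^{-1}h+\eta.\tag{4}$$

Let $\mathcal S\subset\mathcal F$ be inf-generating. By Lemma 6 at $h+\epsilon/2$, some $m\in\mathcal S$ satisfies $h\le Jm\le h+\epsilon$. Then $k\le m\le k+\eta$ by (4). Hence $k\in\overline{\mathcal S}$, and Lemma 6 gives $k\in\Sigma'$. By symmetry, $\Phi=J^{-1}|_\Sigma$ is a bijection onto $\Sigma'$. By (3), it is the unique map satisfying (2).

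Applying (4) at the point $J(k-\eta)\in\Sigma$ gives $\epsilon>0$ with $J(k-\eta)+\epsilon\le h$, that is, $k-\eta\le J^{-1}(h-\epsilon)$. Together with (4), this proves that $\Phi$ is continuous. The same holds for its inverse.

iii) Take $\epsilon$ for which Definition 4 fails at $x$, and let $Y=X\setminus B(x,\epsilon)$. We claim that restriction to $Y$ is injective on $\mathcal G$. Otherwise there are $u\le v$ which agree on $Y$, with $u(z)<v(z)$ for some $z$. Choose a generator $w\le v$ with $u(z)<w(z)<+\infty$. The pair $u,\ \sup(u,w)$ contradicts the choice of $\epsilon$.

Restriction is thus a (max,+)-isomorphism onto $\mathcal F=\mathcal G|_Y$. Since $e'_y=e_y|_Y$, this space is proper and separating, and $Y$ is complete. Let $J$ be the inverse of the restriction. If (1) held at $x$, we would have $h(x)=g(x)+h(\phi(x))$ for all $h\in\mathcal G$. Then $d_{\mathcal G}(x,\phi(x))=0$, which is impossible. ∎

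**Remark 7 (On the hypotheses).** Completeness is needed in i), as the 1-Lipschitz functions on $\mathbb Q$ and on $\mathbb R$ show. It does not suffice in ii). Indeed, take $\mathcal G=\overline{\mathbb R}$ over one point and $\mathcal F=\{(r,-\infty),(+\infty,r)\mid r\in\overline{\mathbb R}\}$ over two points. Both are order isomorphic to $[0,1]$ and all points are boundary points, but a line is not homeomorphic to two lines. Finally, the boundary can be empty, as for the lower semicontinuous nondecreasing functions on $\mathbb R$.

The following lemma will show that maps preserving the fibers are affine on them.

**Lemma 8.** *Let $c:X\times X\to\mathbb R$ be symmetric and vanish on the diagonal, with values generating a dense subgroup of $\mathbb R$. Let $\tilde c:X\times X\to\mathbb R$, and let $h_x,\ell_z$ be increasing bijections of $\mathbb R$ such that*
$$\ell_z(t+c(x,z))=h_x(t)+\tilde c(x,z)\qquad(x,z\in X,\ t\in\mathbb R).$$
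*Then there are $\lambda>0$ and $g,v:X\to\mathbb R$ with*
$$h_x(t)=\frac{t-g(x)}\lambda,\qquad \ell_z(s)=\frac{s-v(z)}\lambda,\qquad c(x,z)+g(x)-v(z)=\lambda\tilde c(x,z).$$

*Proof.* Write $\sim$ for equality up to an additive constant. The hypothesis gives $h_x\sim\ell_x\sim\ell_z(\cdot+c(x,z))$. Hence the closed subgroup $\{r\mid\ell_z(\cdot+r)\sim\ell_z\}$ does not depend on $z$ and contains every $2c(x,z)$. It is therefore $\mathbb R$. By Cauchy's functional equation $\ell_z$ is affine, and all the slopes agree. ∎

### 2.2. Compact kernels without reducedness

In the compact case, the boundary carries the whole space.

**Proposition 9.** *If $d_{\mathcal G}$ is finite and $X$ is compact for it, then restriction to $\partial X$ is injective on $\mathcal G$.*

*Proof.* By (3), every element of $\mathcal G$ other than the constants $\pm\infty$ is real-valued, and the difference of two such elements is 1-Lipschitz.

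Call a closed set $A\subset X$ determining if restriction to $A$ is injective. This holds exactly when $A$ contains a maximizer of each such difference $v-u$. For the nontrivial direction, put $r=\max_A(v-u)$ and note that $\sup(v,u+r)$ and $u+r$ agree on $A$. By compactness and Zorn's lemma, there is a minimal determining set $A$.

Restriction to $A$ is a (max,+)-isomorphism, and it sends $e_x$ to the Dirac-like element at $x$ for $x\in A$. By minimality, no set $A\setminus B(x,\epsilon)$ with $x\in A$ is determining. So every point of $A$ is a boundary point for $\mathcal G|_A$. Lemma 6 then gives $A\subset\partial X$. ∎

Let $b:X\times X^\circ\to\mathbb R$ be a continuous kernel on compact Hausdorff spaces. After passing to quotients, we may assume that no two rows, and no two columns, differ by a constant. Let $\mathcal G$ and $\mathcal G^\circ$ be the complete subspaces generated by the functions $b(\cdot,z)$ and $b(x,\cdot)$ respectively.

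Then $d_{\mathcal G}(x,x_1)$ is the oscillation of $b(x,\cdot)-b(x_1,\cdot)$. This is a continuous metric, so it induces the topology of $X$. Let $b':Y\times Y^\circ\to\mathbb R$ be a second such kernel, generating $\mathcal F$ and $\mathcal F^\circ$. By Lemma 5 and Proposition 9, every order isomorphism $\mathcal F\to\mathcal G$ satisfies (2) and is determined by $\Phi$.

**Corollary 10.** *The spaces $\mathcal F$ and $\mathcal G$ are (max,+)-isomorphic if and only if there are homeomorphisms $\phi:\partial X\to\partial Y$ and $\psi:\partial X^\circ\to\partial Y^\circ$, and continuous functions $g,v$, such that*
$$b(x,z)+v(z)=g(x)+b'(\phi x,\psi z)\qquad\text{on }\partial X\times\partial X^\circ.$$

*Proof.* The conjugation $h\mapsto\sup_z[b(\cdot,z)-h(z)]$ is an anti-isomorphism $\mathcal G^\circ\to\mathcal G$ sending the Dirac-like element at $z$ to $b(\cdot,z)$ [AG, Sections 1 and 2.2]. An isomorphism $J$ thus induces one from $\mathcal F^\circ$ to $\mathcal G^\circ$. Theorem 1 applied to the latter gives $Jb'(\cdot,\psi z)=b(\cdot,z)+v(z)$. Evaluating with (1) gives the formula, and the continuity of $g$ and $v$ follows.

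Conversely, by Proposition 9 for $\mathcal G^\circ$, the columns indexed by $\partial X^\circ$ generate $\mathcal G$. By Proposition 9 for $\mathcal G$, this space is isomorphic to the one generated by the restricted kernel. The same holds for $\mathcal F$, and $f\mapsto g+f\circ\phi$ identifies the two restricted spaces. ∎

## 3. Order isomorphisms of specific spaces

### 3.1. Causal orders and 1-Lipschitz functions

A *weak metric* is a map $\delta:X\times X\to\mathbb R$ which satisfies the triangle inequality, and whose symmetrization $\delta(x,z)+\delta(z,x)$ is a metric. Let $\operatorname{Lip}_1(X)$ consist of the real functions with $f(x)\le\delta(x,z)+f(z)$, together with the constants $\pm\infty$.

Here $e_x=\delta(\cdot,x)$, and the intrinsic metric is the symmetrization. The pair $u=e_x$, $v=\sup(e_x,\epsilon-\delta(x,\cdot))$ shows that $\partial X=X$. Theorem 1 i) gives the following, the last identity being (1) for $f=e'_{\phi(z)}$.

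**Corollary 11.** *If two weak metrics have complete symmetrizations, every (max,+)-isomorphism $\operatorname{Lip}_1(Y)\to\operatorname{Lip}_1(X)$ has the form $f\mapsto g+f\circ\phi$, with $\phi$ bijective and $\delta(x,z)=g(x)-g(z)+\delta'(\phi x,\phi z)$.*

For a metric $d$, the order induced on $E=X\times\mathbb R$ is the *causal order*:
$$(x,t)\le(z,r)\iff d(x,z)\le r-t.$$

**Theorem 12 (Order isomorphisms of 1-Lipschitz functions).** *Let $X,Y$ be complete metric spaces. Formula (2) is a one-to-one correspondence between the order isomorphisms $J:\operatorname{Lip}_1(Y)\to\operatorname{Lip}_1(X)$ and the isomorphisms $\Phi:X\times\mathbb R\to Y\times\mathbb R$ of the causal orders. The latter are homeomorphisms. Moreover:*

*i) if every Lipschitz curve in $X$ is constant, then $\Phi$ maps fibers onto fibers;*

*ii) if $\Phi$ maps fibers onto fibers and the distances in $X$ generate a dense subgroup of $\mathbb R$, then $Jf=\kappa+\lambda f\circ\phi$, with $d(x,z)=\lambda d'(\phi x,\phi z)$.*

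*Proof.* On $E$, we have $d_\infty((x,t),(z,r))=d(x,z)+|t-r|$. If $(x_n,t_n)$ is nonincreasing and bounded below, then $t_n$ converges and $d(x_n,x_m)\le|t_n-t_m|$. So the sequence converges to its infimum, and Theorem 1 ii) applies.

Conversely, the epigraphs of the elements of $\operatorname{Lip}_1(X)$ are exactly the upper sets that contain the infima of their nonincreasing sequences, when these exist. Indeed, for such a set $U$, the function $x\mapsto\inf\{t\mid(x,t)\in U\}$ lies in $\operatorname{Lip}_1(X)$ and has epigraph $U$. Hence every isomorphism of the causal orders induces some $J$.

i) The preimage of a fiber is a connected chain. Along it, $x$ is a 1-Lipschitz function of $t$ on an interval, hence is constant. Since fibers are maximal chains, the preimage is a whole fiber.

ii) Write $\Phi(x,t)=(\phi x,h_x(t))$. The least point over $z$ above $(x,t)$ is $(z,t+d(x,z))$. Hence $h_z(t+d(x,z))=h_x(t)+d'(\phi x,\phi z)$. Lemma 8 applies with $v=g$, and the symmetry of the metrics makes $g$ constant. ∎

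In general, an order isomorphism need not yield a (max,+)-isomorphism, even after rescaling.

**Proposition 13.** *There are two nonisometric normed planes whose lattices of 1-Lipschitz functions are isomorphic.*

*Proof.* For $\theta\in\{0,\frac12\}$, let $B_\theta$ be the closed convex hull of the points $(\tanh n,\pm1/\cosh n)$, $n\in\mathbb Z+\theta$. It is the unit ball of a norm. The associated causal order on $\mathbb R^3$ is defined by the closed convex cone generated by the vectors $(\sinh n,\pm1,\cosh n)$. The hyperbolic rotation of angle $\frac12$ in the first and third coordinates maps one cone onto the other. By Theorem 12, the lattices are isomorphic.

If the planes were isometric, the Mazur–Ulam theorem would give a linear map from $B_0$ onto $B_{1/2}$. Both bodies have infinitely many extreme points, all on the unit circle, so this map would be orthogonal. It would preserve the pair $\pm(1,0)$ of their accumulation points, hence also the pair $\pm(0,1)$. But $(0,1)$ belongs to $B_0$ and not to $B_{1/2}$. ∎

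### 3.2. Conformal maps and the exponents $p\le1$

For $p\le1$, the cost $c$ is a complete metric and $\mathcal C_p(M)=\operatorname{Lip}_1(M,c)$. If $p<1$, a Lipschitz curve for $c$ is Hölder of exponent $1/p>1$ for $d$, hence constant. Theorem 12 then proves Theorem 2 for $p<1$.

Let $p=1$, and denote the metric tensor of $M$ by $\mathsf m$. The causal order is that of the globally hyperbolic Lorentzian metric $\mathsf m-dt^2$ on $M\times\mathbb R$. We use the following classical results, for $n=\dim M\ge2$.

- An isomorphism of the causal orders of two globally hyperbolic spacetimes of dimension at least three is a smooth conformal diffeomorphism ([HKM, Ma]; see [PS, Section 1] for the causal relation and general dimension). For Minkowski space it is affine [Al].
- In dimension at least three, the complete conformal vector fields form a finite-dimensional Lie algebra [Ko, Chapter I].
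- If a nonconstant $w$ satisfies $\operatorname{Hess}w=-\omega^2w\,\mathsf m$ with $\omega>0$, then $M$ is a round sphere [Ob]. If some $w$ satisfies $\operatorname{Hess}w=\mathsf m$, then $M$ is Euclidean [Ta].

A field $\alpha\partial_t+V$, with $V$ tangent to $M$, is conformal if and only if $\partial_tV=\nabla\alpha$ and $\mathcal L_V\mathsf m=2(\partial_t\alpha)\mathsf m$. These equations imply
$$\operatorname{Hess}\alpha=(\partial_t^2\alpha)\,\mathsf m.\tag{5}$$

*Proof of Theorem 2 for $p=1$.* In case b), the Lorentz boosts of the two real factors of $\mathbb R\times M_0\times\mathbb R$ preserve the causal order but not the family of fibers. In case a), take the radius to be one, and let $w$ be a linear coordinate. The field $w\sin t\,\partial_t-\cos t\,\nabla w$ is conformal and complete, and its flow does not preserve the family of fibers either. Theorem 12 gives nonstandard automorphisms in both cases.

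Now let $J$ be any order isomorphism. Since $\Phi$ is a homeomorphism, $\dim N=n$. If $n=1$, the manifolds are both lines or both circles, and we are done. Assume that $n\ge2$ and that $M$ is not a round sphere.

We claim that $D=[\partial_t,\cdot\,]$ is nilpotent on the algebra of complete conformal fields. A complex eigenvector with eigenvalue $k\ne0$ has the form $e^{kt}(w\partial_t+k^{-1}\nabla w)$, where $\operatorname{Hess}w=k^2w\,\mathsf m$. In particular, $w$ is nonconstant. Taking the divergence gives $\operatorname{Ric}(\nabla w)=-(n-1)k^2\nabla w$, so $k^2$ is real. Obata's theorem excludes $k^2<0$.

So $k$ is real, and we may take $w$ real. Reversing time and changing sign if needed, we may assume that $k>0$ and $w(x_0)>0$ for some $x_0$. Along the integral curve starting at $(x_0,0)$, the function $w$ is nondecreasing. So the positive function $e^{-kt}$ has derivative at most $-kw(x_0)$. This contradicts completeness and proves the claim.

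Consider the complete conformal field $Z=\Phi^*\partial_{t'}=\alpha\partial_t+V$, which satisfies $\alpha>|V|$. By the claim, $\alpha=\sum_{j\le m}\alpha_j(x)t^j$ with $\alpha_m\not\equiv0$. Positivity makes $m$ even and $\alpha_m\ge0$. By (5), $\alpha_m$ is affine along geodesics, so it is a positive constant. If $m\ge2$, then $\operatorname{Hess}\alpha_{m-2}=m(m-1)\alpha_m\mathsf m$, and $M$ is Euclidean. The flow of $Z$ is then affine, which contradicts $m\ge2$.

Thus $\alpha$ is constant, and $V$ is a Killing field independent of $t$. Since $\Phi$ is conformal,
$$Z^\flat=V^\flat-\alpha\,dt=-(\alpha^2-|V|^2)\,dt'.$$
So $Z^\flat\wedge dZ^\flat=0$, which gives $dV^\flat=0$. Hence $V$ is parallel and $|V|$ is constant, and the displayed identity shows that $V$ is a gradient. If $V\ne0$, its flow splits $M$ as $\mathbb R\times M_0$, and composing $\Phi$ with a boost reduces us to $V=0$. When $V=0$, the fibers are preserved and $J$ is standard by Theorem 12.

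So $M$ and $N$ are homothetic if $M$ is not a sphere. By symmetry, they are homothetic if $N$ is not a sphere. If both are spheres, this is clear. ∎

### 3.3. Incidence and the exponents $p>1$

Let $p>1$ and $q=p/(p-1)$. We adapt the argument of Theorem 1 to the manifold topology, so as to include noncompact manifolds.

Put $k_{z,s}=s-c(\cdot,z)$, and let $K$ be the set of these functions. The $c$-transform $f\mapsto\sup_x[-c(x,\cdot)-f(x)]$ is an order reversing involution of $\mathcal C_p(M)$. By (3), it sends $e_x+t$ to $k_{x,-t}$. In this section, $E$ and $K$ carry the manifold topology of $M\times\mathbb R$. For $a=(x,t)\in E$ and $b=(z,s)\in K$,
$$b\le a\iff F(a,b):=t+c(x,z)-s\ge0.\tag{6}$$

We identify $\mathcal C_p(N)$ with $\mathcal C_p(M)$ through an order isomorphism $J$. We thus have one lattice, with subsets $E,K$ coming from $M$ and $E',K'$ coming from $N$. Let $T_r$ be the addition of the scalar $r$ in $\mathcal C_p(N)$. Every statement has a *symmetric* one, obtained by exchanging $M$ and $N$. It also has a *dual* one, obtained by conjugating $J$ by the $c$-transforms, which exchanges $E$ with $K$ and reverses the order.

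**Lemma 14.** *We have $E=E'$ and $K=K'$, with the same topologies.*

*Proof.* We use two observations.

(A) If $k_{z_n,s_n}\le k_{z,s}$ and $k_{z_n,s_n}(z)\to s$, then $(z_n,s_n)\to(z,s)$. Indeed, $s_n+c(z,z_n)\le s$, while $s_n-c(z,z_n)\to s$.

(B) If $w_n\to\infty$ in $M$, every Riemannian ball centered at $x$ contains a nonempty open set on which $c(x,w_n)-c(\cdot,w_n)\to+\infty$ along a subsequence. Indeed, let $r$ be the radius. The points at distance $r/2$ from $x$ on minimizing geodesics to $w_n$ accumulate at some point. Near it, $d(\cdot,w_n)\le d(x,w_n)-r/4$ along a subsequence, and $p>1$.

*Step 1: the elements of $K$ are sup-irreducible.* If $k_{z,s}=\sup(f_1,f_2)$, we may assume that $f_1(z)=s$. Choose $k_{z_n,s_n}\le f_1$ whose values at $z$ tend to $s$. By (A), $f_1\ge k_{z,s}$, so the two are equal.

*Step 2: a sup-irreducible $f$ which is finite on a ball of $M$ belongs to $K$.* Let $x$ be the center of the ball. The function $v(z)=\inf_M[f+c(\cdot,z)]<+\infty$ is upper semicontinuous. Put $f_A=\sup_{z\in A}[v(z)-c(\cdot,z)]$, so that $f=f_M$.

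Suppose that $f=f_{M\setminus A}$ for every compact $A$. Then there are $w_n\to\infty$ with $v(w_n)-c(x,w_n)\to f(x)$. By (B), $f=+\infty$ somewhere in the ball, a contradiction. So, by irreducibility, $f=f_A$ for some compact $A$. Repeated subdivision gives nested compact sets $A_n$, shrinking to a point $z$, with $f=f_{A_n}$. Upper semicontinuity gives $f=k_{z,v(z)}$.

*Step 3: $K\cap K'$ is dense in $K$.* An element $k_{z,s}$ is the supremum of the elements of $K'$ below it. These are sup-irreducible and finite on $M$, so they lie in $K$. We conclude by (A). By symmetry and duality, $E\cap E'$ is dense in both $E$ and $E'$.

*Step 4: if $a_n,a\in E\cap E'$ and $a_n\to a$ in $E'$, then $a_n\to a$ in $E$.* Write $a=(x,t)$ and $\chi=t+c(x,\cdot)$, and define $\chi_n$ similarly. We claim that, for each $\epsilon>0$, both sets
$$D^+=\{\limsup\chi_n<\chi+\epsilon\},\qquad D^-=\{\liminf\chi_n>\chi-\epsilon\}$$
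are dense in $M$. Fix $z\in M$.

By Step 3, choose $b=(z_1,s_1)\in K\cap K'$ close to $(z,\chi(z)+\epsilon/2)$. Then $b\not\le a$. By (6) on $N$, we have $b\not\le a_n$ for large $n$. That is, $\chi_n(z_1)<s_1$, so $z_1\in D^+$.

Next, $k_{z,\chi(z)}$ is the supremum of those $b\in K'$ for which $T_\eta b\le k_{z,\chi(z)}$ for some $\eta>0$. As in Step 3, one of them is a point $(z_2,s_2)\in K$ close to $(z,\chi(z))$. Since $T_\eta b\le a$, the inequality (6) on $N$ is strict. Hence $b\le a_n$ for large $n$. That is, $\chi_n(z_2)\ge s_2$, so $z_2\in D^-$. This proves the claim.

If a subsequence of $(x_n)$ tended to infinity, (B) at a point of $D^+$ would give $\chi_n\to-\infty$ on an open set along a subsequence. This contradicts the density of $D^-$. So $(x_n)$ is bounded, and then so is $(t_n)$. By the claim, every limit point $(\bar x,\bar t)$ satisfies $\bar t+c(\bar x,\cdot)=\chi$, and so equals $(x,t)$.

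*Step 5: conclusion.* Suppose that $k\in K\setminus K'$. By Steps 1 and 2, $k$ is a lower semicontinuous function on $N$ equal to $+\infty$ on a dense set. So $U=\{a\in E'\mid k\not\le a\}$ is open and dense in $E'$. Choose $a=(x,t)\in E\cap E'$ with $k(x)<t$, and $a_n\in U\cap E$ converging to $a$ in $E'$. By Step 4 they converge in $E$. Hence $k\le a_n$ for large $n$, a contradiction.

Thus $K\subset K'$. Symmetry and duality give the two equalities, and Step 4 identifies the topologies. ∎

We write $\Phi(x,t)=(x',t')$ and $\Psi(z,s)=(z',s')$ for the resulting changes of coordinates on $E$ and $K$. They are homeomorphisms, so $\dim N=\dim M=n$.

Call $a$ and $b$ *incident* if $F(a,b)=0$. The incident pairs form the topological boundary of $\{b\le a\}$. So incidence is the same for $M$ and $N$, and it is preserved by $T_r$. Let $I(a)$ and $I(b)$ denote the sets of points incident to $a$ and to $b$.

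An incident pair is *regular* if $z\notin\operatorname{Cut}(x)$. Recall that the cut locus is closed and has measure zero. Near a regular pair, $F$ is $C^1$, and
$$d_aF=dt+\xi,\qquad \xi=d_xc(x,z),\qquad|\xi|=d(x,z)^{p-1},\qquad c(x,z)=|\xi|^q/p.$$
The map $z\mapsto\xi$ is a homeomorphism from $M\setminus\operatorname{Cut}(x)$ onto an open neighborhood of $0$ in $T_x^*M$.

**Lemma 15.** *The maps $\Phi$, $\Psi$ and their inverses are differentiable everywhere. Fix $a=(x,t)$, let $d\Phi_a^{-1}(\partial_{t'})=\alpha\partial_t+V$, and define a covector $\beta$ and a linear map $A$ by*
$$(d\Phi_a^*)^{-1}(dt+\xi)=(\alpha+\xi(V))\,dt'+\beta+A\xi.\tag{7}$$
*Then, for $z\notin\operatorname{Cut}(x)$ and $\xi=d_xc(x,z)$, we have $\alpha+\xi(V)>0$ and*
$$s'\big(z,t+c(x,z)\big)=t'(x,t)+\frac1p\left|\frac{\beta+A\xi}{\alpha+\xi(V)}\right|^q.\tag{8}$$

*Proof.* Call a point $a$ of $E$ *good* if $r\mapsto T_ra$ is differentiable at $0$ in the coordinates of $M$, and denote the derivative by $Z(a)$. Use the same terms on $K$.

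*Step 1: if the good points are dense in $I(a)$, then $a$ is good.* Choose good points $b_0,\dots,b_n$ forming regular pairs with $a$, such that the covectors $d_aF(a,b_i)$ are independent. We have $F(T_ra,T_rb_i)=0$, and $T_ra$ is continuous in $r$. By the implicit function theorem, $T_ra$ is a $C^1$ function of the $T_rb_i$ for small $r$. The dual statement also holds.

*Step 2: all points are good.* Along an orbit $r\mapsto T_ra$, each function $t+c(x,z)$ is nondecreasing, by (6). Locally, $n+1$ of these functions form a $C^1$ chart. So $T_ra$ is good for almost every $r$, and dually in $K$.

Fix $b\in K$, with coordinates $(z'_0,s'_0)$ on $N$. Let $D\subset N\setminus\{z'_0\}$ be countable and dense. Let $a(x')$ be the point of $I(b)$ over $x'\in N$. For $z'\in D$, the point of $I(a(x'))$ over $z'$ has height
$$s'_0+c'(x',z')-c'(x',z'_0).$$
Outside two cut loci, this is a $C^1$ function of $x'$ with no critical point. It therefore pulls null sets back to null sets. The fiber over $z'$ is an orbit, so almost all of its points are good.

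Hence, for almost every $x'$, all points of $I(a(x'))$ over $D$ are good. By Step 1, $a(x')$ is good for almost every $x'$. By the dual of Step 1, $b$ is good. Dually, all points of $E$ are good.

*Step 3: $Z$ does not vanish.* For a regular pair, differentiating $F(T_ra,T_rb)=0$ gives
$$H(a,b):=d_aF(Z(a))=-d_bF(Z(b)).$$
We have $H\ge0$ by the monotonicity in Step 2. For fixed $a$, the function $H$ is affine in $\xi$ and nonnegative on an open set. So it vanishes at one point only if $Z(a)=0$. With the dual statement, this gives
$$Z(a)=0\iff H(a,b)=0\iff Z(b)=0.$$

For $z\notin\operatorname{Cut}(x)$, the points $(x,t)$ and $(z,t+c(x,z))$ of $E$ both form a regular pair with $(z,t+c(x,z))\in K$. So $Z$ vanishes at one if and only if it vanishes at the other. Applying this twice relates $(x,t)$ to $(x,t+2c(x,z))$. It follows that the zero set of $Z$ in $E$ is a union of fibers, over an open and closed subset of $M$. It is not all of $E$, since orbits are not constant. It is thus empty, and $H>0$ on regular pairs.

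*Step 4: differentiability.* The points $b\in I(a)$ that form a regular pair with $a$ for both $M$ and $N$ are dense in $I(a)$. Fix one. For $\tilde a$ near $a$, put $r(\tilde a)=F'(\Phi\tilde a,\Psi b)$. Then $r$ is continuous, $r(a)=0$, and $T_{r(\tilde a)}b$ is incident to $\tilde a$. In a chart,
$$0=F(\tilde a,T_{r(\tilde a)}b)=d_aF(\tilde a-a)-H\,r(\tilde a)+o\big(|\tilde a-a|+|r(\tilde a)|\big).$$
So $r$ is differentiable at $a$, with differential $(dt+\xi)/H$. For $n+1$ suitable choices of $b$, the functions $F'(\cdot,\Psi b)$ form a $C^1$ chart at $\Phi a$. Hence $\Phi$ is differentiable at $a$. Symmetry and duality give the other three maps.

Now $Z(a)=\alpha\partial_t+V$, so $H=\alpha+\xi(V)$. With $\xi'=d_{x'}c'(x',z')$, we have shown that $d\Phi_a^*(dt'+\xi')=(dt+\xi)/H$. That is, $\xi'=(\beta+A\xi)/H$. Incidence on $N$ reads $s'=t'+|\xi'|^q/p$. This proves (8) for a dense set of $z$, and continuity gives the rest. ∎

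**Proposition 16.** *There are $\lambda>0$, bijections $\phi,\psi:M\to N$ and functions $g,v:M\to\mathbb R$ such that $Jf=g+\lambda f\circ\phi$ and*
$$c(x,z)+g(x)-v(z)=\lambda\,c'(\phi x,\psi z).\tag{9}$$
*If $v$ is constant, then $J$ is standard. This is always the case when $p\ne2$.*

*Proof.* We first show that $V=0$ at every point.

*Case $p\ne2$.* Let $G(\xi)$ be the last term of (8). It is $C^1$ near $0$. By (7), the map $\xi\mapsto(\beta+A\xi)/(\alpha+\xi(V))$ is an invertible projective map. So $dG(0)=0$ if and only if $\beta=0$. Write $\rho=d(x,z)$, so that $|\xi|=\rho^{p-1}$.

If $p>2$, then $G(\xi)-G(0)=O(\rho^{p-1})=o(\rho)$. If $p<2$, the differentiability of $s'$ and (8) give $G(\xi)-G(0)=O(\rho)=o(|\xi|)$. Then $\beta=0$, and $G(\xi)=O(\rho^p)=o(\rho)$ again.

As $c(x,z)=o(\rho)$, (8) shows in both cases that $d_zs'(x,t)=0$. This holds at every point, so $s'$ depends only on $s$. By (8), $G$ is then even near $0$. Hence $\beta=0$, the map $A$ is invertible, and evenness forces $V=0$.

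*Case $p=2$.* Let $\gamma:\mathbb R\to M$ be a unit-speed geodesic. Define a continuous function on $\mathbb R^2$ by
$$\theta(y,\sigma)=s'\big(\gamma(y),\sigma+y^2/2\big).$$
Apply (8) at $a=(\gamma(m),t)$ with $z=\gamma(y)$, where $|y-m|$ is less than the injectivity radius at $\gamma(m)$. We obtain
$$\theta\Big(y,\ t+\frac{m^2}2-my\Big)=t'(a)+\frac{|\beta+A\xi|^2}{2(\alpha+\xi(V))^2},\qquad\xi=(m-y)\dot\gamma(m)^\flat.\tag{10}$$
So on every line of slope $-m$, in this range of $y$, the function $\theta$ is a quotient of polynomials of degree at most two with nonvanishing denominator. Near any point of the plane, this holds for two distinct values of $m$. By Lemma 19 in the Appendix, $\theta$ is rational on every whole line, with no pole.

Thus the right-hand side of (10) has no real pole. By (7), its numerator and denominator cannot vanish together. So $\alpha+(m-y)\langle\dot\gamma(m),V\rangle$ never vanishes, which means that $\langle\dot\gamma(m),V\rangle=0$. Since $\gamma$, $m$ and $t$ are arbitrary, $V=0$.

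*Conclusion.* Since $V=0$, each orbit of $T_r$ in $E$ lies in a fiber. By symmetry and duality, $\Phi(x,t)=(\phi x,h_x(t))$ and $\Psi(z,s)=(\psi z,\ell_z(s))$, with $\phi,\psi$ bijections and $h_x,\ell_z$ increasing bijections. Incidence gives
$$\ell_z(t+c(x,z))=h_x(t)+c'(\phi x,\psi z).$$
Lemma 8 and (3) yield (9) and the formula for $J$. For $p\neq2$, we saw that $s'=(s-v(z))/\lambda$ does not depend on $z$, so $v$ is constant. Whenever $v$ is constant, minimizing (9) over $z$ gives $g=v$ and $\phi=\psi$. So $J$ is standard. ∎

This proves Theorem 2 for $p>1$, $p\ne2$.

### 3.4. Quadratic functions and the exponent $p=2$

Let $\mathcal Q$ be the space of smooth functions on $M$ that are polynomials of degree at most two along every geodesic. For $w\in\mathcal Q$, the function $w\circ\exp_{x_0}$ equals its Taylor polynomial of order two. So $\mathcal Q$ is finite-dimensional, and its elements grow at most quadratically.

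If $\operatorname{Hess}w\le\mu\,\mathsf m$ at $x_0$, with $\mu\ge0$, then $w\le\frac\mu2d(x_0,\cdot)^2+O(1+d(x_0,\cdot))$. Comparing leading coefficients along each geodesic gives $\operatorname{Hess}w\le\mu\,\mathsf m$ everywhere. In particular, Hessians are bounded, and the gradient flows below are complete.

For $p=2$ and $V=0$, formula (8) becomes
$$v(\exp_x(-\xi^\sharp))=g(x)+\tfrac12|\xi|^2-\tfrac1{2\lambda}|\beta+A\xi|^2$$
for small $\xi$, with $A$ invertible. Hence the function $v$ in (9) always satisfies
$$v\in\mathcal Q,\qquad\operatorname{Hess}v\le\mu\,\mathsf m\ \text{ on }M\text{ for some }\mu\in(0,1).\tag{11}$$

Conversely, the elements of $\mathcal Q$ generate automorphisms.

**Lemma 17.** *Let $(w_r)_{0\le r\le1}$ be a smooth path in $\mathcal Q$. Let $\phi_r$ and $\psi_r$ be the flows of the time-dependent fields $\nabla w_r$ and $-\nabla w_r$. Put*
$$g_r=2\int_0^rw_\tau\circ\phi_\tau\,d\tau,\qquad v_r=2\int_0^rw_\tau\circ\psi_\tau\,d\tau.$$
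*Then $c(x,z)+g_r(x)-v_r(z)=c(\phi_rx,\psi_rz)$, and $J_rf=g_r+f\circ\phi_r$ is a (max,+)-automorphism of $\mathcal C_2(M)$.*

*Proof.* The function $r\mapsto c(\phi_rx,\psi_rz)$ is Lipschitz. At a point of differentiability, take a minimizing geodesic $\gamma:[0,1]\to M$ from $\phi_rx$ to $\psi_rz$. The energy of a smooth variation of $\gamma$ following the two endpoints touches this function from above. So the derivative equals the first variation,
$$-(w_r\circ\gamma)'(1)-(w_r\circ\gamma)'(0)=2w_r(\gamma(0))-2w_r(\gamma(1)),$$
where we used that $w_r\circ\gamma$ is quadratic. Integration gives the identity. It implies $J_rk_{\psi_rz,s}=k_{z,s+v_r(z)}$, so $J_r$ permutes the generators. ∎

**Proposition 18.** *For every order isomorphism $J:\mathcal C_2(N)\to\mathcal C_2(M)$, there is a path as in Lemma 17 such that $J_1J$ is standard.*

*Proof.* For a constant path $w_r=w$, (11) applied to $J_r$ gives $v_r\in\mathcal Q$. Differentiating twice at $r=0$ gives $|\nabla w|^2\in\mathcal Q$. By polarization, $\mathcal Q$ is stable under $(w,\tilde w)\mapsto\langle\nabla w,\nabla\tilde w\rangle$.

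Let $v$ be associated with $J$ by (9). For $r\in[0,1]$, consider the operator on $\mathcal Q$ given by
$$L_rw=2w-r\langle\nabla v,\nabla w\rangle.$$
We show that it is injective. If $L_rw=0$, then $w(x(\tau))=e^{2\tau}w(x(0))$ along the integral curves of $r\nabla v$. By (11), the speed of such a curve is $O(e^{\mu\tau})$ as $\tau\to+\infty$, and so is the distance it travels. Quadratic growth gives $w(x(\tau))=O(e^{2\mu\tau})$. As $\mu<1$, we get $w=0$.

So $w_r=-L_r^{-1}v$ is a smooth path in $\mathcal Q$. For this path,
$$\frac{d}{dr}\big(v_r+r\,v\circ\psi_r\big)=(L_rw_r+v)\circ\psi_r=0,$$
hence $v_1+v\circ\psi_1=0$. Evaluating (9) at $(\phi_1x,\psi_1z)$ shows that $v_1+v\circ\psi_1$ is the function associated with $J_1J$. By Proposition 16, $J_1J$ is standard. ∎

*Proof of Theorem 2 for $p=2$.* By Proposition 18, $M$ and $N$ are homothetic. If $\mathcal Q$ contains only constants, then $J$ is standard by (11) and Proposition 16. If $w\in\mathcal Q$ is nonconstant, the constant path gives $J_r0=2rw+o(r)$ pointwise. This function is nonconstant for small $r>0$, so $J_r$ is not standard. ∎

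Case c) is not limited to products with a line. Consider the complete, positively curved plane with polar metric $d\rho^2+\frac{\rho^2}{1+\rho^2}d\vartheta^2$. A unit-speed geodesic with angular momentum $L$ satisfies $(\rho^2)''=2(1-L^2)$, so $\rho^2\in\mathcal Q$.

## Appendix

### Separately rational functions

The following is a version of the classical fact that separately rational functions are rational.

**Lemma 19.** *Let $\theta:\mathbb R^2\to\mathbb R$ be continuous. Assume that every point lies in an open parallelogram with the following property: on each segment parallel to a side, $\theta$ is a quotient of polynomials of degree at most two, with nonvanishing denominator. Then the restriction of $\theta$ to every line is a rational function without real pole.*

*Proof.* Take affine coordinates $(x,y)$ in which one parallelogram is a rectangle, and put
$$W(x,y)=(1,\ y,\ y^2,\ \theta,\ y\theta,\ y^2\theta).$$
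For fixed $y$, the vector $W(\cdot,y)$ belongs to $\mathbb R(x)^6$. For fixed $x$, the vectors $W(x,y)$ lie in a hyperplane of $\mathbb R^6$. So all determinants $\det(W(\cdot,y_i))_{1\le i\le6}$ vanish, and the $W(\cdot,y)$ span a proper subspace of $\mathbb R(x)^6$. Clearing denominators in an equation of this subspace gives polynomials $P$ and $R\ne0$ with $R\theta=P$ on the parallelogram.

The fractions $P/R$ agree for overlapping parallelograms. By connectedness they form a single fraction, which we write in lowest terms. By continuity, $R\theta=P$ on $\mathbb R^2$. If $R$ vanished on a line, so would $P$, and they would have a common factor. So $\theta$ is rational on each line, and it has no pole because it is continuous. ∎

## References

[AFM] S. Artstein-Avidan, D. Florentin, V. Milman, *Order isomorphisms on convex functions in windows*, arXiv:1510.03632.

[AG] P.-C. Aubin-Frankowski, S. Gaubert, *Order isomorphisms of sup-stable function spaces: continuous, Lipschitz, c-convex, and beyond*, arXiv:2404.06857.

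[Al] A. D. Alexandrov, *A contribution to chronogeometry*, Canad. J. Math. 19 (1967).

[AM] S. Artstein-Avidan, V. Milman, *The concept of duality in convex analysis, and the characterization of the Legendre transform*, Ann. of Math. 169 (2009).

[BSS] P. Butkovič, H. Schneider, S. Sergeev, *Generators, extremals and bases of max cones*, Linear Algebra Appl. 421 (2007).

[CJ] J. Cabello Sánchez, J. A. Jaramillo, *A functional representation of almost isometries*, J. Math. Anal. Appl. 445 (2017).

[EH] A. Edalat, R. Heckmann, *A computational model for metric spaces*, Theoret. Comput. Sci. 193 (1998).

[GK] S. Gaubert, R. Katz, *The Minkowski theorem for max-plus convex sets*, Linear Algebra Appl. 421 (2007).

[GO] M. Gutiérrez, B. Olea, *Uniqueness of static decompositions*, arXiv:0910.4933.

[HKM] S. W. Hawking, A. R. King, P. J. McCarthy, *A new topology for curved space-time which incorporates the causal, differential, and conformal structures*, J. Math. Phys. 17 (1976).

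[IRS] A. Iusem, D. Reem, B. Svaiter, *Order preserving and order reversing operators on the class of convex functions in Banach spaces*, J. Funct. Anal. 268 (2015).

[Ko] S. Kobayashi, *Transformation Groups in Differential Geometry*, Springer, 1972.

[La] F. W. Lawvere, *Metric spaces, generalized logic, and closed categories*, Rend. Sem. Mat. Fis. Milano 43 (1973).

[Lo] A. Lochmann, *Rough isometries of Lipschitz function spaces*, arXiv:0710.1109.

[Ma] D. Malament, *The class of continuous timelike curves determines the topology of spacetime*, J. Math. Phys. 18 (1977).

[Ob] M. Obata, *Certain conditions for a Riemannian manifold to be isometric with a sphere*, J. Math. Soc. Japan 14 (1962).

[PS] O. Parrikar, S. Surya, *Causal topology in future and past distinguishing spacetimes*, arXiv:1102.0936.

[Ta] Y. Tashiro, *Complete Riemannian manifolds and some vector fields*, Trans. Amer. Math. Soc. 117 (1965).
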